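\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}

\title{Inverse hyperbolic problems inside the ergosphere.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse problem for the wave equation of a smooth stationary
Lorentzian metric whose Killing field becomes spacelike, as it does near a
rotating black hole. Distant measurements are known to determine such a metric
outside the ergosphere. We prove that in two space dimensions they determine it
through a regular noncharacteristic ergosphere and up to the event horizon,
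with no symmetry, analyticity or control condition. In three space dimensions
we obtain corresponding results for axisymmetric metrics, including the whole
exterior of the Kerr black hole, and we show that uniqueness can fail without
axial symmetry.
\end{abstract}

\section{Introduction.}

Let $X$ be a connected noncompact manifold without boundary, $\dim X=n\geq2$,
and let $g$ be a smooth metric of signature $(-,+,\dots,+)$ on $M=\R\times X$
that does not depend on $t=x_0$. We assume that the hypersurfaces
$t=\mbox{const}$ are spacelike Cauchy surfaces, and we call such $(M,g)$ a
{\it stationary spacetime}. The field $\partial_t$ is not required to be
timelike. The set $\{g_{00}>0\}$ where it is spacelike is the ergoregion, and
$\{g_{00}=0\}$ is the ergosphere. Denote by $u^f$ the forward solution of
\begin{equation}\label{eq:wave}
\Box u\stackrel{def}{=}\sum_{j,k=0}^n\frac1{\sqrt{|g|}}
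\frac{\partial}{\partial x_j}\Big(\sqrt{|g|}\,g^{jk}(x)
\frac{\partial u}{\partial x_k}\Big)=f,\qquad u=0\ \mbox{ for }\ t\ll0 .
\end{equation}
Let $X_0\subset X$ be a nonempty connected open set on which $g_{00}<0$. The
measurements are described by the operator
\begin{equation}
\Lambda f=u^f|_{\R\times X_0},\qquad f\in C_0^\infty(\R\times X_0).
\end{equation}
Two stationary spacetimes $(M_1,g_1)$, $(M_2,g_2)$ {\it have the same data} if
$X_0$ is contained in both $X_1$ and $X_2$, $g_1=g_2$ on $\R\times X_0$, and
$\Lambda_1=\Lambda_2$. The data are not affected by changes of variables
\begin{equation}\label{eq:gauge}
F(t,x)=(t+a(x),\varphi(x)),\qquad F=\mbox{id}\ \mbox{ on }\ \R\times X_0 .
\end{equation}

Let first $n=2$. Put $Q(x,\xi)=\sum_{j,k=1}^2g^{jk}(x)\xi_j\xi_k$. This form is
positive definite where $g_{00}<0$ and indefinite in the ergoregion. A curve
with conormal $\nu$ is called {\it timelike} if $Q(\nu)>0$ and
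{\it characteristic} if $Q(\nu)=0$. Denote by $D$ the component of
$\{g_{00}<0\}$ that contains $X_0$. A point of $\partial D$ is {\it regular} if
$d(\det Q)\neq0$ there and the curve $\det Q=0$ is not characteristic there.

Signals cross a closed characteristic $H$ in one direction only. When $X=\R^2$
it therefore bounds a black or a white hole, and the metric inside $H$ has no
influence on the data. Let $S\subset\partial D$ be a closed curve of regular
points. We say that a closed characteristic $H$ is the {\it horizon behind} $S$
if $S$ and $H$ bound an open annulus $A$, the form $Q$ is indefinite on
$A\cup H$, and $A$ contains no closed characteristic. Let $X_{ext}$ be the
union of $D$ and of all such sets $S\cup A$.

\begin{theorem}\label{th:1}
Let $n=2$ and let $(M_1,g_1)$, $(M_2,g_2)$ be stationary spacetimes with the
same data. Define $X_{ext}\subset X_1$ by means of $g_1$. Then there is an
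embedding $F:\R\times X_{ext}\to M_2$ of the form (\ref{eq:gauge}) such that
$F^*g_2=g_1$.
\end{theorem}

Thus the metric is determined up to the horizon. Nothing is assumed about the
ergoregion of $g_2$. Eskin [E3] proved that a closed characteristic exists
whenever the ergoregion contains an annulus between $S$ and an inner curve that
all signals cross inwards, or all cross outwards. The outermost closed
characteristic is then the horizon behind $S$. An example is the acoustic
metric $-dt^2+|dx-v\,dt|^2$ of the draining vortex
$v=(\alpha e_r+\beta e_\theta)/r$, $\alpha\beta\neq0$, smoothed near $r=0$
(see [V]). Here $S=\{r^2=\alpha^2+\beta^2\}$ and $H=\{r=|\alpha|\}$. The theorem
applies to this metric and to its small stationary perturbations.

Now let $n\geq2$ be arbitrary. Suppose that a torus $\T^k$, $k\geq0$, acts on
$X$ and preserves $g$ and $X_0$, and put $G=\R\times\T^k$. In this case we
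denote by $D$ the component containing $X_0$ of the set where some generator of
$G$ is timelike. If $k=n-2$, the free orbits of $\T^k$ form a surface $Y$, and
$\|g^{jk}\|$ induces a quadratic form $Q$ on $T^*Y$. It is positive definite,
or indefinite, when the orbit of $G$ is timelike, or spacelike. We identify
subsets of $Y$ with invariant subsets of $X$ and define regular points of
$\partial D$ in $Y$ as before. An open set $A\subset Y$ on which $Q$ is
indefinite is {\it swept} from a set $S$ of regular points if there is a
continuous proper function $\psi:A\cup S\to[0,\infty)$, smooth in $A$, such
that $Q(d\psi)>0$ in $A$.

\begin{theorem}\label{th:2}
Let $(M_1,g_1)$, $(M_2,g_2)$ be stationary spacetimes with the same data and
with actions of $\T^k$ that agree on $X_0$. Then there are an invariant open
set $X'\subset X_1$ containing $D$ and an isometric embedding
$F:\R\times X'\to M_2$ that commutes with $G$ and equals the identity on
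$\R\times X_0$. If $k=n-2$, then $X'$ also contains all regular points of
$\partial D$ and all sets swept from them.
\end{theorem}

The case $n=3$, $k=1$ is that of axisymmetric metrics. Take for $g_1$ the Kerr
metric of a black hole in Kerr--Schild coordinates, smoothed inside the event
horizon $r=r_+$. Then $D=\{r>r_+\}$. So measurements in a small distant ball on
the axis determine the whole exterior, ergoregion included, among all smooth
stationary axisymmetric metrics. The Einstein equations are not used. The next
theorem shows that the analogue of Theorem \ref{th:1} for $n=3$ is false.

\begin{theorem}\label{th:3}
There are stationary metrics $g_1,g_2$ on $\R\times\R^3$, equal to the
Minkowski metric for large $|x|$, with the following properties. They have a
common nondegenerate noncharacteristic ergosphere $S$ and a common horizon $H$
inside it. Both are tori, and the region $A$ between them is foliated by
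timelike tori. The data of $g_1$ and $g_2$ are the same when $X_0$ is the whole
exterior of $S$. But no isometric embedding of
$(\R\times(X_0\cup S\cup A),g_1)$ into $(\R\times\R^3,g_2)$ equals the identity
on $\R\times X_0$.
\end{theorem}

{\bf Remark 1.1.} In [E2], [E3] the data are given by the Dirichlet-to-Neumann
operator of a bounded domain $\Omega$, with $\partial_t$ timelike near
$\partial\Omega$. Suppose that these operators agree on
$\R\times\partial\Omega$. By the results of those papers one can change
variables so that $g_1=g_2$ near $\partial\Omega$. Extend both metrics in the
same way to the complement of $\Omega$. Gluing solutions along
$\R\times\partial\Omega$ shows that $\Lambda_1=\Lambda_2$ for $X_0$ outside
$\Omega$. Hence our theorems apply to boundary measurements.

{\bf Remark 1.2.} We prove nothing about crossing the ergosphere at its
degenerate or characteristic points. The metrics of Theorem \ref{th:3} are not
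close to the Kerr metric, and we leave open the case of small nonaxisymmetric
perturbations of that metric.

\medskip
For static metrics the inverse problem is solved by the boundary control method
(see [B], [KKL]), which rests on Tataru's uniqueness theorem [T]. Eskin
developed a version of the method based on characteristic surfaces [E1] and
extended it to metrics with timelike $\partial_t$ in [E2], [E4]. In [E3] he
showed that the measurements determine the ergosphere and the metric outside it;
see also [EH]. These arguments stop at the ergosphere, where the energy ceases
to be positive and Tataru's theorem ceases to hold across every timelike
surface. The results on rays in stationary spacetimes [FIO], [St] also assume a
timelike Killing field. The results for general smooth metrics require a fixed
conformal class with curvature and nontrapping conditions [AFO1], [AFO2], or
compare a metric with a Minkowski or nearly Minkowski one [ORS1], [ORS2]. For
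the explicit Kerr--Newman--de Sitter family the parameters were recovered from
scattering data in [DN]. We know of no earlier result that determines a general
smooth stationary metric between the ergosphere and the horizon.

We take from [E1] the following idea. Green's formula in a region bounded by
characteristics expresses a bilinear form of interior traces of waves through
the data. If the correspondence between waves of the two equations is bounded,
which in [E1] follows from the Bardos--Lebeau--Rauch condition, this form can
be localized and gives the values of the waves. We apply this after a Laplace
transform in $t$. In the ergoregion the transformed equation is hyperbolic in
two variables, and its ``time'' is the angle around the hole. Its coefficients
depend on this time and are merely smooth (for inverse problems of this type
on the line see [N]). An energy estimate in the radial direction replaces both
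the control condition and Tataru's theorem. Two difficulties remain: the
equation degenerates at the ergosphere, and its time is periodic, so that there
is no causality at a fixed frequency. We recover causality in Lemma
\ref{lm:key}. The bilinear form is an entire function of the frequency of small
exponential type, and it decays too fast on the real axis to be nonzero.

The continuation across one hypersurface is carried out in \S2. Theorems
\ref{th:1} and \ref{th:2} are deduced in \S3. A lemma stated in \S2 is proved
in \S4, and Theorem \ref{th:3} in \S5. For causality theory and the Cauchy
problem we refer to [ON], [BGP].

\section{The local result.}

Let $g_1,g_2$ be smooth Lorentzian metrics near a point $q$. Let $\Sigma$ be a
timelike hypersurface through $q$ and $\cO$ one of its open sides. Throughout
this section we assume that $g_1=g_2$ in $\cO$ and that, for a small
neighborhood $\mathcal N$ of $q$,
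\begin{equation}\label{eq:loc}
u_1^f=u_2^f\ \mbox{ in }\ \cO\cap\mathcal N\quad\mbox{for all }\
f\in C_0^\infty(\cO\cap\mathcal N).
\end{equation}
For small $\mathcal N$ the forward solutions in $\mathcal N$ depend only on the
metrics near $q$. We shall use twice the following fact. If
$\Box_{g_2}=\kappa\Box_{g_1}$, then $g_2=\kappa^{-1}g_1$, and the first order
terms give $(n-1)d\kappa=0$. Thus, on a connected set,
\begin{equation}\label{eq:conf}
\Box_{g_2}=\kappa\,\Box_{g_1}\quad\mbox{implies that $\kappa$ is constant.}
\end{equation}

\begin{lemma}\label{lm:time}
Suppose that $g_1,g_2$ have a common timelike Killing field tangent to
$\Sigma$. Then there is a diffeomorphism $F$ near $q$ such that $F=\mbox{\rm id}$
in $\cO$ and $F^*g_2=g_1$. All solutions of $\Box_1w=0$ in a given neighborhood
of $q$ that vanish in $\cO$ vanish in a common smaller neighborhood.
\end{lemma}

This is a localized form of the result of [E2]. We prove it in \S4.

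In the rest of the section no Killing field is timelike beyond $\Sigma$. The
metrics are defined on $G\times B$, where $G=\R_t\times\T^{n-2}_\theta$ and $B$
is a neighborhood of $0$ in $\R^2$. They do not depend on $(t,\theta)$, the
covector $dt$ is timelike, $\Sigma=\{x_1=0\}$ and $\cO=\{x_1<0\}$. For $n=2$
there is no variable $\theta$. We treat two cases together:
\begin{equation}\label{eq:cases}
\det Q_1=-x_1^\ell\,d(x),\qquad d\ \mbox{ smooth},\quad d>0,\qquad
\ell=0\ \mbox{ or }\ \ell=1 .
\end{equation}
The case $\ell=1$ is that of a regular point. We call a function {\it flat} if
it vanishes to infinite order on $\Sigma$. Since $g_1-g_2$ is flat,
(\ref{eq:cases}) holds for $Q_2$ too.

We first introduce characteristic coordinates in $x_1\geq0$; for $\ell=1$ this
is the classical reduction to the Tricomi form. Let $Q=Q_i$. Replace $x_2$ by
the function that has the same values on $\Sigma$ and is constant along the
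$Q$-gradient of $x_1$. Then $Q=Q^{11}(\xi_1^2-x_1^\ell a^2\xi_2^2)$ with smooth
$Q^{11}>0$, $a>0$. Let $s_\mp$ be the first integrals of
$dx_2/dx_1=\pm x_1^{\ell/2}a$ that equal $x_2$ on $\Sigma$. Define $z,y$ by
\begin{equation}
s_\pm=y\pm\beta(z),\qquad \beta(z)=\int_0^z\zeta^{\ell/2}d\zeta .
\end{equation}
For $\ell=0$ these are clearly smooth coordinates. For $\ell=1$ put $x_1=r^2$.
The equations become $dx_2/dr=\pm2r^2a(r^2,x_2)$, so $s_\pm$ are smooth in
$(r,x_2)$, $s_+(r,x_2)=s_-(-r,x_2)$, and
$s_+=x_2+\frac23a(0,x_2)r^3+O(r^4)$. Hence $y$ and $z/r^2$ are smooth even
functions of $r$, and $z/r^2>0$. So $(z,y)$ are smooth coordinates up to
$\Sigma$. In both cases
\begin{equation}
Q_i=\kappa_i(\xi_z^2-z^\ell\xi_y^2),\qquad\kappa_i>0 .
\end{equation}
The Taylor series of $z,y$ on $\Sigma$ depend only on that of $Q_i$. We use for
each metric its own coordinates $(z,y)$. The resulting identification differs
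from the identity by a flat map. So it extends by the identity to $\cO$, and
all our assumptions are preserved.

The covectors $ds_\pm$ are nonzero and null for both metrics, and their scalar
product is $-2\kappa_iz^\ell$. Therefore they lie in the same half of the light
cone. Changing the sign of $y$ if necessary, we may assume that this is the
half which surrounds $dt$.

Consider in $z\geq0$ the mixed problem
\begin{equation}\label{eq:mixed}
\Box_iw=h,\qquad w|_{z=0}=f,\qquad w=0\ \mbox{ for }\ t\leq-T .
\end{equation}
The boundary is timelike. For smooth data vanishing for $t\leq-T$ there is a
unique smooth solution, and it propagates with finite speed ([H], \S24.1). We
take $t\leq T$ and data supported in $z,|y|\leq\delta$, with $T,\delta$ so small
that the solution stays in the coordinate patch. There is $N$ such that
\begin{equation}\label{eq:mixedest}
\|w\|_{C^2}\leq C(\|h\|_{C^{N-1}}+\|f\|_{C^{N-1}}).
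\end{equation}
For $\eta>0$ the $C^1$ functions $s_\pm+\eta t$ have timelike differentials,
and so do their smooth approximations. Hence, for either sign,
\begin{equation}\label{eq:causal}
w=0\ \mbox{ in }\{s_\pm<c\}\quad\mbox{if $h$ and $f$ vanish there.}
\end{equation}

\begin{lemma}\label{lm:DN}
If $T,\delta$ are small, the solutions $w_1,w_2$ of (\ref{eq:mixed}) with $h=0$
and the same $f$ have the same Cauchy data on $z=0$ for $t\leq0$.
\end{lemma}

{\bf Proof:} By a partition of unity in $\theta$ and invariance we may assume
that $f$ is supported near $q$. Extend $w_1$ smoothly into $\cO$, keeping the
support small and in $t\geq-T$. The function $h=\Box_1w_1$, cut off in $t>0$,
is supported in $\overline\cO$. It is a limit in $C_0^\infty$ of functions
supported in $\cO$. By (\ref{eq:loc}), $u_2^h=u_1^h=w_1$ in $\overline\cO$ for
$t\leq0$. So the restriction of $u_2^h$ to $z\geq0$, $t\leq0$ is $w_2$, and it
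has the Cauchy data of $w_1$. \qed

\medskip
We fix $T$, $\delta$ and $N$. For $p\in\C$ and $m\in\Z^{n-2}$ define $P_i(p,m)$
by $\Box_i(e^{pt+im\theta}u)=\kappa_ie^{pt+im\theta}P_i(p,m)u$, $u=u(z,y)$. Then
\begin{equation}
P_i(p,m)=\partial_z^2-z^\ell\partial_y^2+b_i^z\partial_z+b_i^y\partial_y+c_i .
\end{equation}
Here $b_i$ and $c_i$ are polynomials in $(p,im)$ of degrees at most one and two
with smooth real coefficients, and $c_i=0$ for $(p,m)=(0,0)$. The coefficients
of $P_1-P_2$ are flat. With $u'=e^{pt+im\theta}u$ and $v'=e^{-pt-im\theta}v$ put
\[
[u,v]_i(z)=\int\sqrt{|g_i|}\,\sum_jg_i^{zj}
(v'\partial_ju'-u'\partial_jv')\,dy .
\]
The integrand does not depend on $(t,\theta)$. This is a nondegenerate pairing
of the Cauchy data of $u$ and $v$. At $z=0$ it is the same for $i=1,2$, and we
omit the index there. If $v$ has compact support in $y$, Green's formula reads
\begin{equation}\label{eq:green}
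[u,v]_i(\rho)-[u,v](0)=\int_0^\rho\!\!\int\kappa_i\sqrt{|g_i|}\,
\big(vP_i(p,m)u-uP_i(-p,-m)v\big)\,dy\,dz .
\end{equation}

Let $I=(-\delta/2,\delta/2)$, let $0<\rho\leq\min(1,\delta/2)$ and
$\beta(\rho)\leq\delta/8$. For $z>0$ the operator $P_i$ is strictly hyperbolic
with respect to $z$. For $h=(h_0,h_1)\in C_0^\infty(I)^2$ denote by
$u_i(p,m;h)$ the solution of
\[
P_i(p,m)u=0\ \mbox{ for }\ 0<z\leq\rho,\qquad (u,u_z)|_{z=\rho}=h .
\]
If $\supp h\subset[y_1,y_2]$, then
\begin{equation}\label{eq:supp}
\supp u_i(p,m;h)\subset\{s_-\geq y_1-\beta(\rho),\ s_+\leq y_2+\beta(\rho)\}.
\end{equation}

\begin{lemma}\label{lm:side}
a) The function $u=u_i(p,m;h)$ is smooth up to $z=0$ and entire in $p$, and
\begin{equation}\label{eq:type}
\|u\|_{C^N}\leq C(h,m,\rho)\,e^{\e|p|},\qquad\e=C_0\sqrt\rho,
\end{equation}
where $C_0$ does not depend on $h,m,\rho$. If $u$ is flat, then $u=0$.

b) For $u=u_1(p,m;h)$ there is a unique solution $Wu$ of $P_2(p,m)Wu=0$ in
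$0\leq z\leq\rho$, supported in $|y|\leq\delta$, such that $Wu-u$ is flat. The
map from $h$ to the Cauchy data of $Wu$ at $z=\rho$ is bounded in the norm of
$H^1\times L_2$.
\end{lemma}

{\bf Proof:} Let $\|\cdot\|$ be the norm of $H^j(\R_y)$, $j\geq0$. Put
$\mu=1+|p|+|m|$ and
$e(z)=\|u_z\|^2+z^\ell\|u_y\|^2+\mu^2\|u\|^2$. The principal part of $P_i$ does
not depend on $y$, and $\|u_y\|\leq z^{-1/2}e^{1/2}$. So for any smooth $u$ with
compact support in $y$,
\begin{equation}\label{eq:energy}
\big|\,e'-\ell\|u_y\|^2\big|\leq C_j\mu z^{-1/2}e+2\|P_iu\|e^{1/2}.
\end{equation}
If $P_iu=0$, then $-e'\leq C_j\mu z^{-1/2}e$, whence
$e(z)\leq e(\rho)\exp(2C_j\mu\sqrt\rho)$. As $j$ is arbitrary, the equation
shows that $u$ is smooth up to $z=0$. Taking $j=2N+2$ and absorbing powers of
$\mu$ in the exponential, we get (\ref{eq:type}). The solution is entire in $p$
for $z>0$, and the bounds extend this to $z=0$.

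In the opposite direction use $\ell\|u_y\|^2\leq\ell e/z$. For
$\mathcal E=(z^{-\ell}e)^{1/2}$ and $0<z_0<z$ we get from (\ref{eq:energy})
\begin{equation}\label{eq:in}
\mathcal E(z)\leq C(j,\mu)\Big(\mathcal E(z_0)+
\int_{z_0}^z\zeta^{-1/2}\|P_iu\|\,d\zeta\Big).
\end{equation}
Letting $z_0\to0$ we see that flat solutions vanish. This proves a) and the
uniqueness in b).

Let $u=u_1(p,m;h)$ and $R=(P_1-P_2)u$. Since $P_1-P_2$ is of first order with
flat coefficients, $\|R\|\leq C_{j,\nu}z^\nu e(\rho)^{1/2}$ for every $\nu$,
where $e$ is the energy of $u$. Solve $P_2w=R$ for $z\geq z_0$ with zero Cauchy
data at $z_0$. By (\ref{eq:in}) these solutions converge as $z_0\to0$ to a
solution $w$ whose energy is $O(z^\nu e(\rho))$ for all $j,\nu$. Hence $w$ is
flat. It is supported in $|y|\leq\delta/2+2\beta(\rho)$. Put $Wu=u+w$. The case
$j=0$ gives the boundedness. \qed

\medskip
Fix $\rho_0$ satisfying the above restrictions and
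$C_0\sqrt{\rho_0}\leq\min(T/10,1/4)$. From now on $\rho\leq\rho_0$.

\begin{lemma}\label{lm:key}
If $h,h'\in C_0^\infty(I)^2$ have disjoint supports, then for all $p\in\C$ and
all $m$
\begin{equation}
\Phi(p)\stackrel{def}{=}[\,u_1(p,m;h),\,u_2(-p,-m;h')\,](0)=0 .
\end{equation}
\end{lemma}

{\bf Proof:} By a partition of unity we may assume that the supports lie in
disjoint closed intervals. Suppose first that $\supp h'\subset\{y\leq y_0\}$ and
$\supp h\subset\{y\geq y_1\}$, where $y_0<y_1$. Write $u=u_1(p,m;h)$ and
$v=u_2(-p,-m;h')$. By (\ref{eq:type}), $\Phi$ is entire of exponential type at
most $2\e$.

Let $p\to+\infty$, and write $O_*$ for $O(p^Ce^{(\e-T/2)p})$ with some $C$.
Choose a smooth $\chi(t)$ equal to $0$ for $t\leq-T$ and to $1$ for
$t\geq-T/2$. Let $w_i$ solve the homogeneous equation in (\ref{eq:mixed}) with
\[
f=\chi(t)\,e^{pt+im\theta}\,u|_{z=0}.
\]
By uniqueness, $e^{-im\theta}w_i$ does not depend on $\theta$. Put
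$\tilde u=e^{-im\theta}w_2|_{t=0}$. We need three properties of $\tilde u$.

First, $(\partial_t-p)w_2$ solves the homogeneous equation with the boundary
value $\chi'e^{pt+im\theta}u|_{z=0}$. By (\ref{eq:mixedest}) it is $O_*$ in
$C^2$. So we may replace $\partial_t$ by $p$ in $\Box_2w_2=0$ with this error:
\begin{equation}\label{eq:k1}
P_2(p,m)\tilde u=O_* .
\end{equation}

Second, by (\ref{eq:supp}) and (\ref{eq:causal}), $w_2$ is supported in
$s_-\geq y_1-\beta(\rho)$. So the Cauchy data of $\tilde u$ at $z=\rho$ are
supported in $y\geq y_1$, and
\begin{equation}\label{eq:k2}
[\tilde u,v]_2(\rho)=0 .
\end{equation}

Third, by (\ref{eq:supp}) the extension of $u$ by zero to $z>\rho$ is a smooth
solution in $\{s_+<y_1+\beta(\rho)\}$. In this region
$\chi e^{pt+im\theta}u-w_1$ has zero initial and boundary values, and its source
$[\Box_1,\chi](e^{pt+im\theta}u)$ is $O_*$ in $C^{N-1}$. Multiply the source by
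a fixed cutoff that is supported in the region and equals $1$ near
$\{s_+\leq y_0+\beta(\rho)\}$. By (\ref{eq:causal}) and (\ref{eq:mixedest}) the
difference is $O_*$ in $C^1$ on the latter set. By Lemma \ref{lm:DN} the Cauchy
data of $u$ and $\tilde u$ at $z=0$ therefore differ by $O_*$ for
$y\leq y_0+\beta(\rho)$. This interval contains the support of the Cauchy data
of $v$, so
\begin{equation}\label{eq:k3}
\Phi(p)=[\tilde u,v](0)+e^{\e p}O_* .
\end{equation}

Now (\ref{eq:green}) and (\ref{eq:k1})--(\ref{eq:k3}) give
$|\Phi(p)|\leq Cp^Ce^{-(T/2-2\e)p}$. The indicator
$\iota(\vartheta)=\limsup_{r\to\infty}r^{-1}\log|\Phi(re^{i\vartheta})|$ of a
nonzero entire function of exponential type satisfies
$\iota(0)+\iota(\pi)\geq0$ ([Bo], Chapter 5). Here this sum would be at most
$4\e-T/2<0$. Hence $\Phi\equiv0$.

If the support of $h$ lies to the left of that of $h'$, apply what we have
proved with the two metrics interchanged and with $(-p,-m)$ in place of
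$(p,m)$. This is allowed because the conclusion holds for every complex $p$.
\qed

\medskip
We can now identify $W$. For $u=u_1(p,m;h)$ and $v=u_2(-p,-m;h')$, Green's
formula gives $[Wu,v]_2(\rho)=[Wu,v](0)=[u,v](0)$. By Lemma \ref{lm:key} the
Cauchy data of $Wu$ at $z=\rho$ vanish in $I\setminus\supp h$. Thus, for
$y\in I$, the functional $h\mapsto(Wu)(\rho,y)$ is supported at the point $y$.
It is bounded on $H^1\times L_2$, so it is a multiple of $h_0(y)$. Since $\rho$
is arbitrary and $W$ does not depend on $\rho$, there is a function
$\alpha=\alpha(z,y;p,m)$ such that
\begin{equation}\label{eq:alpha}
Wu=\alpha u\quad\mbox{for }\ 0<z\leq\rho_0,\ y\in I,
\end{equation}
for every solution $u$ of $P_1u=0$ in $0<z\leq\rho_0$ that is supported in
$y\in I$.

Let $B_+=\{0<z<\rho_0,\ |y|<\delta/4\}$. Cauchy data supported near a point of
$B_+$ produce such solutions, with any prescribed first order jet at this point.
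Hence $\alpha$ is smooth in $B_+$, and the first order operator
$P_2\circ\alpha-\alpha P_1$, which annihilates these solutions, is zero. Its
leading coefficients give
\[
2\alpha_z=(b_1^z-b_2^z)\alpha,\qquad 2z^\ell\alpha_y=(b_2^y-b_1^y)\alpha .
\]
The differences $b_1-b_2$ are flat. So $\alpha$ extends smoothly to $z=0$ and
differs from a constant by a flat function. By Lemma \ref{lm:side} a), a nonzero
solution with Cauchy data supported near $(\rho,0)$ is not flat in
$|y|<\delta/4$, whereas $(\alpha-1)u$ is. So the constant is $1$. Integrating
in $z$ we obtain
\[
\alpha=\exp(a_0+pa+im\cdot a'),
\]
where $a_0,a,a'$ are real, flat and independent of $(p,m)$. For $(p,m)=(0,0)$
we have $P_2\alpha=\alpha P_11=0=P_21$. Thus $\alpha-1$ is a flat solution.
Apply (\ref{eq:green}) to $\alpha-1$ and $u_2(0,0;h')$ with
$\supp h'\subset\{|y|<\delta/8\}$. It follows that $a_0=0$ for $|y|<\delta/8$.

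Put $F(t,\theta,z,y)=(t-a,\theta-a',z,y)$ and extend $F$ by the identity to
$\cO$. The identities $P_2\circ\alpha=\alpha P_1$ for all $(p,m)$ mean that
$\Box_{F^*g_2}=(\kappa_2/\kappa_1)\Box_{g_1}$. Since $\kappa_1=\kappa_2$ on
$\Sigma$, (\ref{eq:conf}) gives $F^*g_2=g_1$.

To repeat this step we also need unique continuation across $\Sigma$.

\begin{lemma}\label{lm:uc}
All smooth solutions of $\Box_1w=0$ in $G\times B$ that vanish in $\cO$ vanish
in $G\times B'$ for a common neighborhood $B'$ of $0$.
\end{lemma}

{\bf Proof:} We may assume that $\delta$ and $\rho_0$ are small relative to
$B$. Let $\chi\in C_0^\infty(-2,2)$ be equal to $1$ on $[-1,1]$, and put
$\hat w=\iint e^{-pt-im\theta}\chi(t)w\,dt\,d\theta$. Then
$P_1(p,m)\hat w=R_++R_-$, where $R_\pm$ is the contribution of
$1\leq\pm t\leq2$. It is entire in $p$ and is $O(e^{-|{\rm Re}\,p|})$ for
$\pm{\rm Re}\,p\geq0$. Apply (\ref{eq:green}) to $\hat w$ and
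$u_1(-p,-m;(0,h_1))$. The left side is the Laplace transform of
\[
\phi(t)=-\chi(t)\iint\big(\kappa_1\sqrt{|g_1|}\,w\big)\big|_{z=\rho}\,
h_1(y)e^{-im\theta}\,dy\,d\theta .
\]
The right side is a sum of entire functions $\Phi_\pm$ with
$|\Phi_\pm(p)|\leq Ce^{\e|p|-|{\rm Re}\,p|}$ for $\pm{\rm Re}\,p\geq0$. Shifting
the contours, we get for $\lambda>0$
\[
\sqrt{\frac{\lambda}{2\pi}}\int\phi(t)e^{-\lambda t^2/2}dt=
\frac1{2\pi i}\sum_\pm\int_{{\rm Re}\,p=\pm\lambda}
\Phi_\pm(p)\,e^{p^2/(2\lambda)}dp .
\]
For $p=\lambda(\pm1+i\eta)$ the integrand is at most
$C\exp\lambda(-\frac12+\e+\e^2-\frac14\eta^2)$, and $\e\leq\frac14$. Letting
$\lambda\to\infty$ we get $\phi(0)=0$. Here $\rho$, $h_1$, $m$ are arbitrary,
and $w$ may be translated in $t$. So $w=0$ for $z\leq\rho_0$, $y\in I$. \qed

\medskip
The following theorem collects the results of this section.

\begin{theorem}\label{th:loc}
Let $g_1,g_2$ be invariant metrics on $G\times B$ that agree in $\cO$ and
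satisfy (\ref{eq:loc}) and (\ref{eq:cases}). Then, after shrinking $B$, there
is an embedding $F$ of $G\times B$ that commutes with $G$, equals the identity
in $\cO$ and satisfies $F^*g_2=g_1$. Solutions of $\Box_1w=0$ continue uniquely
across $\Sigma$ in the sense of Lemma \ref{lm:uc}.
\end{theorem}

\section{The global step.}

Denote by $E_if$ the difference of the forward and backward solutions of
$\Box_iu=f$. The backward solution operator is the transpose of the forward
one. So $E_i$ is antisymmetric, and $E_1f=E_2f$ on $\R\times X_0$ for
$f\in C_0^\infty(\R\times X_0)$. Conversely, by Duhamel's formula the kernel of
the forward operator is the kernel of $E_i$ cut off to $t>t'$, for any time
function $t$.

By a {\it pair} we mean smooth solutions $u_i$ of $\Box_iu_i=0$ on $M_i$,
$i=1,2$, that agree on $\R\times X_0$. A {\it matching} is an isometry $F$ of
an open subset of $M_1$ onto an open subset of $M_2$, preserving the time
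orientation, such that $F^*u_2=u_1$ for every pair. The identity of
$\R\times X_0$ is a matching.

\begin{lemma}\label{lm:max}
All matchings are restrictions of one matching $F:\R\times X'\to M_2$. It
commutes with $G$, and $E_1h=F^*E_2F_*h$ in $\R\times X'$ for all
$h\in C_0^\infty(\R\times X')$.
\end{lemma}

{\bf Proof:} We first show that in a stationary spacetime
\begin{equation}\label{eq:sep}
E\delta_q=E\delta_{q'}\ \mbox{ near }\ q\quad\mbox{implies}\quad q=q'.
\end{equation}
The wave front set of $E\delta_q$ is the union of all null bicharacteristics
passing over $q$ ([DH], \S6.5). So every null geodesic through $q$ passes
through $q'$. Suppose that $q'\neq q$ and, say, $t(q')>t(q)$. Let $c>t(q')$.
The set $J^+(q)\cap\{t=c\}$ is compact and nonempty, while $X$ is connected and
noncompact. So this set has a boundary point $q''\notin I^+(q)$. The null
geodesic from $q$ to $q''$ passes through $q'$. Replacing its first part by
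another null geodesic from $q$ to $q'$ we get a causal curve with a corner.
Hence $q''\in I^+(q)$, a contradiction.

Let $F,F'$ be matchings with domains $\mathcal N,\mathcal N'$. For
$h\in C_0^\infty(\mathcal N)$ and $f\in C_0^\infty(\R\times X_0)$,
\[
\int fE_1h=-\int hE_1f=-\int(F_*h)E_2f=\int fE_2F_*h .
\]
So $(E_1h,E_2F_*h)$ is a pair, and consequently
\begin{equation}\label{eq:EE}
E_1\delta_q=(F')^*E_2\delta_{F(q)}\ \mbox{ in }\ \mathcal N',\qquad
q\in\mathcal N .
\end{equation}
Compare this with the same identity for $F=F'$. If
$q\in\mathcal N\cap\mathcal N'$, then (\ref{eq:sep}) in $M_2$ gives
$F(q)=F'(q)$. If $F(q)=F'(q')$, then (\ref{eq:sep}) in $M_1$ gives $q=q'$. So
the union of all matchings is well defined and injective, and it is a matching.
The group $G$ acts on pairs, hence on matchings by conjugation. This gives the
invariance. The last assertion is (\ref{eq:EE}). \qed

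\begin{lemma}\label{lm:ext}
Let $\Sigma\subset M_1$ be a timelike hypersurface through $q$, and let one
side $\cO$ of $\Sigma$ lie in $\R\times X'$ near $q$. Then $F|_\cO$ extends to
a diffeomorphism $\tilde F$ of a neighborhood of $q$ that commutes with all
generators of $G$ tangent to $\Sigma$. The metrics $g_1$ and $\tilde F^*g_2$
satisfy (\ref{eq:loc}).
\end{lemma}

{\bf Proof:} Since $\Sigma$ is timelike, there are short future directed
timelike geodesics from a point $q_-$ to $q$ and from $q$ to a point $q_+$ that
are transversal to $\Sigma$ and lie in $\cO$ except for $q$. All points of
$\cO$ near $q$ are joined to $q_\pm$ by timelike geodesics in $\cO$. Their
images therefore lie in the compact set $J^+(F(q_-))\cap J^-(F(q_+))$. In a
globally hyperbolic spacetime an inextendible causal geodesic leaves every
compact set. So the image of the segment $[q_-,q)$ extends as a geodesic beyond
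its end. Hence
$\exp_{F(q_-)}\circ\,dF\circ\exp_{q_-}^{-1}$ is defined and smooth near $q$. It
equals $F$ in $\cO$, and by continuity its differential at $q$ is an isometry.

Thus $F$ extends smoothly to $\Sigma$. Define $\tilde F$ by sending the
geodesics normal to $\Sigma$ to those normal to $F(\Sigma)$. This map equals
$F$ in $\cO$ and has the stated symmetry. Finally, (\ref{eq:loc}) follows from
Lemma \ref{lm:max} and Duhamel's formula. \qed

\medskip
{\bf Proof of Theorem \ref{th:2}:} Take $F$ and $X'$ from Lemma \ref{lm:max}.
Suppose that $D\not\subset X'$. Then $D$ contains a boundary point of $X'$.
Near it some generator $K$ of $G$ is timelike, and $\R\times X'$ is invariant
under the flow of $K$. In the local space of orbits of $K$ choose a small open
ball that lies in the image of $\R\times X'$ and touches its complement. The
boundary of the ball defines a timelike hypersurface $\Sigma$, tangent to $K$,
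through a point $q\notin\R\times X'$. By Lemmas \ref{lm:ext} and \ref{lm:time},
$F|_\cO$ extends to an isometry $F'$ near $q$. For every pair, $u_1-(F')^*u_2$
is a solution that vanishes in $\cO$. So it vanishes in a fixed neighborhood
of $q$. Thus $F'$ is a matching near $q$, a contradiction.

Let $k=n-2$. Near a regular point of $\partial D$ take for $\Sigma$ the
invariant hypersurface $\det Q=0$. The extension in Lemma \ref{lm:ext} is
defined along the whole orbit of $G$ by invariance. We pull back $g_2$ and
apply Theorem \ref{th:loc} with $\ell=1$. As before we obtain a matching, so
the point belongs to $X'$.

Finally, let $A$ be swept from $S$ and suppose that $A\not\subset X'$. Since
$S\subset X'$ and $\psi$ is proper, $\psi$ attains a minimum $c$ on
$A\setminus X'$. Near a minimum point the curve $\psi=c$ is timelike and the
side $\psi<c$ lies in $X'$. Lemma \ref{lm:ext} and Theorem \ref{th:loc} with
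$\ell=0$ show that this point belongs to $X'$, a contradiction. \qed

\medskip
Theorem \ref{th:1} follows from Theorem \ref{th:2} with $k=0$ and the next
lemma. The use of the Poincar\'e--Bendixson theorem in this setting is due to
Eskin [E3].

\begin{lemma}
The annulus $A$ between a closed curve $S$ of regular points and the horizon
$H$ behind it is swept from $S$.
\end{lemma}

{\bf Proof:} The coordinates $(z,y)$ of \S2 exist in a collar of $S$, with $y$
a periodic parameter. Orient the two families of characteristics in the
direction of increasing $z$. Since the annulus retracts to the collar, we
obtain two everywhere independent vector fields $V_\pm$ on $A\cup H$. The curve
$H$ is an orbit of one of them, say $V_+$. Choose the sign of $y$ so that
$V_\pm s_\pm=0$ in the collar.

By the Poincar\'e--Bendixson theorem, a semi-orbit that stays in a compact
subset of $A\cup H$ tends to a closed orbit, and the only closed orbit is $H$.
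Forward orbits cannot return to $S$. Hence the forward orbits of $V_-$ leave
through $H$. So $V_-$ points outwards on $H$, and its backward orbits reach
$S$. The forward orbits of $V_+$ in $A$ spiral to $H$. Thus $H$ attracts a
one-sided neighborhood, and the backward orbits of $V_+$ in $A$ reach $S$ too.

Consequently $s_\pm$ extend to the universal cover of $A$ as first integrals of
$V_\pm$ without critical points. The function $\psi=s_+-s_-$ is single valued,
and $Q(d\psi)=-2Q(ds_+,ds_-)$. This does not vanish, because $ds_\pm$ are
independent null covectors, and it is positive in the collar. Along an orbit of
$V_+$ the function $s_+$ is constant. The function $s_-$ is strictly monotone
and unbounded there, since the orbit winds infinitely often around the annulus.
So $(s_+,\psi)$ is a homeomorphism of $A\cup S$ onto $S\times[0,\infty)$, and
$\psi$ is proper. \qed

\section{Proof of Lemma \ref{lm:time}.}

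The proof is of boundary control type. The use of touching domains of influence
follows [KKL] and [LaO], and that of Cauchy data concentrated at a point
follows [AFO1].

Choose coordinates $(s,x)$ in which $q=0$, the Killing field is $\partial_s$,
$\cO=\{x_n<0\}$, and $g_i(0)$ is the Minkowski metric. Dilate the coordinates,
multiply the metrics by a common constant and cut off their deviation from the
Minkowski metric. We may then assume that $g_1,g_2$ are defined on $\R^{1+n}$,
independent of $s$, and as close to the Minkowski metric in $C^\infty$ as we
wish, and that (\ref{eq:loc}) holds with $\mathcal N=\{|s|,|x|<100\}$. We write
$D_i(a,b)=I_i^+(a)\cap I_i^-(b)$.

For such metrics Tataru's theorem [T] states that a solution vanishing on one
side of a timelike hypersurface vanishes near it. It applies to distributions,
because mollification in $s$ makes solutions smooth. We use it in the following
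form.

\medskip\noindent
(T) {\it Let $\Box_iu=0$ near a smooth family $\gamma_\lambda$,
$0\leq\lambda\leq1$, of compact timelike curves whose endpoints are outside
$\supp u$. If $\gamma_0$ does not meet $\supp u$, then no $\gamma_\lambda$
does.}

\medskip\noindent
Indeed, write the curves as $x=\gamma_\lambda(s)$. For small $\eta$ the tubes
$|x-\gamma_\lambda(s)|\leq\eta$ have timelike lateral boundaries and their ends
miss $\supp u$. So there can be no first contact with $\supp u$. In particular,
a solution that vanishes near a timelike curve from $a$ to $b$ vanishes in
$D_i(a,b)$. Deforming a short timelike curve in $\cO$ across $\Sigma$ proves
the second assertion of the lemma.

Let $x^0=(0,\dots,0,-1)$, and let $a\ll b$ be points of the line
$\R\times\{x^0\}$ with $|s|\leq10$. For real
$f\in C_0^\infty(\cO\cap D_1(a,b)\cap D_2(a,b))$ the conserved energy of $E_if$
associated with $\partial_s$ equals $|\int f\,\partial_su_i^f|$. By
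(\ref{eq:loc}) it is the same for $i=1,2$. On Cauchy data with support in a
fixed ball it is equivalent to the square of the $H^1\times L_2$ norm. So
$E_1f\mapsto E_2f$ extends to an isometry $W$ between the closures of these
spaces of waves, and
\begin{equation}\label{eq:W}
Wu=u\ \mbox{ in }\ \cO\cap\mathcal N,\qquad
\supp Wu\subset J_2^+(a)\cup J_2^-(b).
\end{equation}
The maps obtained for different $a,b$ are restrictions of the one for the
longest segment. By Green's formula a functional on $H^1\times L_2$ is given by
a distribution solution $v$ through $E_1f\mapsto\int vf$. If it annihilates the
above waves, then $v=0$ near the open segment $(a,b)$, hence in $D_1(a,b)$. So
the domain of $W$ contains $E_1h$ for every $h\in C_0^\infty(D_1(a,b))$. Since
$W$ commutes with small translations in $s$, all $s$-derivatives of $WE_1h$
have finite energy. By ellipticity in $x$, $WE_1h$ is smooth.

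Let $q_1=(s,x)$ with $|s|<2$ and $1/4<|x-x^0|<3$.Let $a,b\in\R\times\{x^0\}$ be the points joined to $q_1$ by $g_1$-null
geodesics, $a\ll b$. Continue these geodesics beyond $a$ and $b$ to points
$a'$, $b'$ at spatial distance $1/8$ from $x^0$. The segments $a'a$ and $bb'$
are null geodesics of both metrics. Choose a spacelike Cauchy surface $\Pi$ for
$g_2$ that contains the sphere $\partial J_2^+(a)\cap\partial J_2^-(b)$ and is
close to the horizontal hyperplane through $q_1$. Let $q^-$ and $q^+$ be the
points where the $g_2$-geodesics through $a',a$ and through $b,b'$ meet this
sphere. The set $\Pi\cap(J_2^+(a)\cup J_2^-(b))$ is the closed disc bounded by
the sphere. All its points except $q^-$ lie in $I_2^+(a')$, and all except
$q^+$ lie in $I_2^-(b')$.

Let $h_j\in C_0^\infty$ have supports shrinking to $q_1$, and put
$v_j=WE_1h_j$. The open straight segment $(a',b')$ is timelike, lies in $\cO$,
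and is causally unrelated to $q_1$ in the metric $g_1$. By (\ref{eq:W}) and
(T), $v_j$ vanishes on any given compact subset of $D_2(a',b')$ for large $j$.
Apply also the second part of (\ref{eq:W}) with endpoints tending to $a,b$. It
follows that the supports of the Cauchy data of $v_j$ on $\Pi$ can accumulate
only at $q^+$ and $q^-$.

We claim the following. {\it Let $c=(\sigma,w)$, where $|w-x^0|<1/5$ and
$c\notin J_1^+(q_1)$. Then these supports accumulate at no point of
$I_2^-(c)$.} We may assume that $c$ lies above $\Pi$. The vertical segment from
$\Pi$ to $c$ is causally unrelated to $q_1$, so $v_j=0$ near it for large $j$.
The set $\Pi'=(\Pi\cap I_2^-(c))\setminus\{q^+,q^-\}$ is connected since
$n\geq2$. Move the lower endpoint of the segment in $\Pi'$ and use (T). For
each $c'\in\Pi'$ we get $v_j=0$ in $D_2(c',c)$ for large $j$. These double cones
cover the part of $I_2^-(c)$ above $\Pi$. Let $\omega$ be a compact
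neighborhood in $\Pi\cap I_2^-(c)$ of a given point. For small $\eta>0$ finitely
many of the cones cover $J_2^+(\omega)\cap(\Pi+\eta\partial_s)$. By uniqueness
for the backward Cauchy problem, the data of $v_j$ vanish in $\omega$ for large
$j$. The claim is proved.

Taking $c$ just below $b'$ excludes $q^-$ if $q^-\neq q^+$. Thus
\begin{equation}\label{eq:shrink}
\mbox{the supports of the Cauchy data of $WE_1h_j$ shrink to }\
F(q_1)\stackrel{def}{=}q^+ .
\end{equation}
The map $F$ identifies the points with the same $a$, the same $b$ and the same
null direction at $b$. For each metric these quantities are smooth coordinates
on the shell, close to the polar null coordinates of Minkowski space. So $F$ is
a diffeomorphism close to the identity and commutes with $\partial_s$. It
equals the identity for $|x-x^0|<3/4$, and we extend it in this way to the
inner ball.

Let $\tau_i(q,w)$ be the value of $s$ at which the future $g_i$-light cone of
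$q$ meets $\R\times\{w\}$. Choose $h_j$ with $E_1h_j\neq0$, so that $v_j\neq0$.
The claim and (\ref{eq:shrink}) give $\tau_2(F(q_1),w)\geq\tau_1(q_1,w)$.
Interchanging the metrics we get equality for $|s|<1$, $1/2<|x-x^0|<2$. The
covectors $d_q\tau_i(q,w)$ are null, and as $w$ varies their directions fill an
open subset of the light cone. Hence $F^*g_2=\kappa^{-1}g_1$ with some
$\kappa(x)>0$.

Identify the two spacetimes by $F$, and let $W$ act on smooth Cauchy data
$(h_0,h_1)$ on $s=0$ that are supported in $1/2<|x-x^0|<2$. A solution with
Cauchy data supported near a point has the form $E_1h$ with $h$ supported near
this point. By (\ref{eq:shrink}), finite speed of propagation and a partition
of unity, $W$ does not increase supports. By Peetre's theorem [P] it is locally
a matrix differential operator. It is bounded on $H^1\times L_2$, so its first
component is $\alpha(x)h_0$ with smooth $\alpha$. Translating in $s$ we get
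$Wu=\alpha u$ for small $|s|$.

The first order operator $\Box_2\circ\alpha-\kappa\alpha\Box_1$ annihilates
solutions with arbitrary first order jets, so it is zero. Applying it to $1$
gives $\Box_2\alpha=0$. This is an elliptic equation in $x$, and $\alpha=1$ for
$|x-x^0|<3/4$ by (\ref{eq:W}). So $\alpha=1$ in the whole shell, and $\kappa=1$
by (\ref{eq:conf}). Thus $F$ is an isometry for $|s|<1$, $|x-x^0|<2$. In the
connected part of $\cO$ lying in this set, $F$ and the identity are isometries
that agree on an open subset. Hence they agree there. \qed

\section{Proof of Theorem \ref{th:3}.}

We construct a stationary solution supported in the ergoregion, by adapting the
elliptic examples of Pli\'s [Pl] and Miller [M]. We then use it as a conformal
factor; for this device see [LiO].

Let $(r,\vartheta,\phi)\in(0,4)\times\T^2$ be coordinates on a toroidal shell
in $\R^3$, with $r$ increasing outwards. Let $\gamma$ be a Riemannian metric on
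$\R^3$, Euclidean for large $|x|$ and equal to $dr^2+d\vartheta^2+d\phi^2$ on
the shell. Put
\[
g_0=-dt^2+\gamma(dx-v\,dt,\,dx-v\,dt),\qquad
v=-b(r)\partial_r+c(r)\partial_\phi ,
\]
with $b,c\in C_0^\infty(0,4)$ chosen as follows. Let $b(1)=1$, $b'(1)<0$,
$0\leq b<1$ for $r>1$, and $b=0$ for $r\geq3/2$. Let $c=\sqrt2$ on $[1,3]$,
$c'<0$ on $(3,7/2)$, and $c=0$ for $r\geq7/2$. Then $g_{00}=b^2+c^2-1$ and
$g^{rr}=1-b^2$. So $H=\{r=1\}$ is a horizon, the tori $r=\mbox{const}>1$ are
timelike, and $S=\{r>3,\ c(r)=1\}$ is a nondegenerate noncharacteristic
ergosphere. For $2\leq r\leq3$ the operator $\sqrt{|g_0|}\,\Box_{g_0}$ acts on
stationary functions as $P_0=\partial_r^2+\partial_\vartheta^2-\partial_\phi^2$.

For $j\in\Z$ put $y_j=\vartheta+(-1)^j\phi$ and
$\partial_j=\frac12(\partial_\vartheta+(-1)^j\partial_\phi)$. Then
$\partial_jy_j=1$, $\partial_jy_{j\pm1}=0$ and
$P_0=\partial_r^2+4\partial_0\partial_1$. For $2<r<3$ and a large parameter
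$\lambda$ put
\[
\sigma=\tan\pi(r-\tfrac52),\qquad
e_j=\exp\big(-\sigma^2-\lambda(1+\sigma^2)(\sigma-j)^2\big),\qquad
N_j=2^{|j|}\lceil e^{\sqrt\lambda}\rceil .
\]
Let $\chi\in C_0^\infty(-\frac34,\frac34)$ equal $1$ on $[-\frac23,\frac23]$,
and let $\tilde\chi\in C_0^\infty(-1,1)$ equal $1$ on $[-\frac34,\frac34]$. With
primes denoting $d/dr$, define
\[
f_j=\chi(\sigma-j)e_j,\qquad w=\sum_jf_j\cos N_jy_j,\qquad
a_j=\tilde\chi(\sigma-j)\frac{e_j''}{N_j^2e_j}.
\]
Because of the factor $e^{-\sigma^2}$, the function $w$ extends by zero to a
smooth function on $\R^3$. We have
\begin{equation}\label{eq:err}
\Big(P_0+\sum_ja_j\partial_j^2\Big)w=\sum_j\e_j\cos N_jy_j,\qquad
\e_j=f_j''-N_j^2a_jf_j .
\end{equation}
The function $\e_j$ is supported in the two intervals
$\frac23\leq|\sigma-j|\leq\frac34$, and all these intervals are disjoint. On
such an interval only one other term of $w$ is present. It has the index
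$l=j\pm1$ with $|\sigma-l|\leq\frac13$. So
\begin{equation}\label{eq:ratio}
f_l=e_l,\qquad e_j/e_l\leq e^{-\lambda(1+\sigma^2)/3}.
\end{equation}
Write $C_j=\cos N_jy_j$ and $S_j=\sin N_jy_j$, and on this interval put
\[
B=\frac{2\e_jS_jS_l}{f_lN_jN_l},\qquad
\tilde B=\frac{\e_jC_jC_l}{f_lN_l^2}-\frac{2\e_jf_jS_j^2}{f_l^2N_l^2}.
\]
Then $B\partial_lw=-2\e_jS_jS_l^2/N_j$ and
$B\partial_jw+\tilde B\partial_lw=-\e_jC_jC_lS_l/N_l$. Therefore
\[
(\partial_jB\partial_l+\partial_lB\partial_j+\partial_l\tilde B\partial_l)w
=-\e_jC_j .
\]
Adding all these operators to the one in (\ref{eq:err}), we obtain a real
operator $P$ in symmetric divergence form with $Pw=0$.

The derivatives of order $\nu$ of $a_j$ are
$O((\lambda(1+|j|))^{K}N_j^{-2})$, where $K=K(\nu)$. By (\ref{eq:ratio}) those
of $B$ and $\tilde B$ are $O((\lambda N_j)^{K}e^{-\lambda(1+\sigma^2)/3})$. So
the coefficients of $P-P_0$ extend by zero to smooth functions supported in
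$2\leq r\leq3$, and they tend to zero in $C^\infty$ as $\lambda\to\infty$.

In four dimensions a Lorentzian density $\sqrt{|g|}\,g^{jk}$ determines the
metric. Define $g_1$ by adding the coefficients of $P-P_0$ to the spatial block
of this density for $g_0$. For large $\lambda$ it is a stationary spacetime
metric with the same $S$ and $H$ and the same timelike tori, and
$\Box_{g_1}w=0$.

Put $\omega=1+\eta w$ with small $\eta>0$, and $g_2=\omega^2g_1$. Since
$\Box_{g_1}\omega=0$, we have $\Box_{g_2}u=\omega^{-3}\Box_{g_1}(\omega u)$.
Hence $u_2^f=\omega^{-1}u_1^f$ for $f$ supported outside $S$, and the data are
the same. An isometric embedding as in the theorem would be a conformal map for
$g_1$ that equals the identity on an open set. In dimension at least three a
conformal map of a connected open set is determined by its $2$-jet at one point
([K], Chapter IV). So this map would be the identity, and then $w=0$ in $A$.
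This is false. \qed

\end{document}
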